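\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\def\tGr{\widetilde \Gr}
\def\Gr{{\rm Gr}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal{M}}}
\def\D{{\mathcal{D}}}
\def\Sk{{\mathcal{S}}}
\def\tM{\tilde M}
\def\wt{{\rm wt}}
\def\bI{{\mathbf I}}
\newcommand{\defn}[1]{{\bf #1}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{proposition}{section}

\begin{document}
\title{Web immanants, symmetrizers, and positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam showed that the double-dimer and triple-dimer models in a disk define functions on the Grassmannian, the Temperley-Lieb and web immanants, and that the immanants not vanishing on a positroid variety are bases for its homogeneous coordinate ring in degrees two and three.  We give a short proof.  The immanants are polynomials in the Pl\"ucker coordinates because the functions counting labelings of non-elliptic webs are linearly independent, which we prove by averaging over a symmetric group.  They remain independent on a positroid variety because each contains a monomial in the edge weights that occurs in no other.  We use no local moves, bridge decompositions, or tensor invariants.
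\end{abstract}
\maketitle

\section{Introduction}

Consider a planar bipartite graph $N$ in a disk, with $n$ boundary vertices and a weight on each edge.  This note concerns what happens when two or three dimer configurations of $N$ are superimposed.

\subsection{Immanants and positroid varieties}
The generating functions $\Delta_I(N)$ for single dimer configurations are the Pl\"ucker coordinates of a point $\tM(N)$ of the affine cone $\tGr(k,n)$ over a Grassmannian.  Superimposing $r \in \{2,3\}$ configurations produces a web, which reduces to a combination of non-elliptic webs.  Write $\D^r_{k,n}$ for the set of the latter.  Collecting the contributions to each $D \in \D^r_{k,n}$ gives a polynomial $F_D(N)$ in the edge weights.  These are the \defn{Temperley-Lieb immanants} ($r=2$) and \defn{web immanants} ($r=3$) of Lam \cite{Lam}, who modeled them on the matrix immanants of Rhoades and Skandera \cite{RS} and Pylyavskyy \cite{Pyl}.  All definitions are recalled in Sections \ref{sec:dimer} and \ref{sec:webs}.

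We prove the main theorem of \cite{Lam}, which appears there as Theorems 3.10 and 4.7, together with Propositions 3.3 and 4.3 and Theorems 3.1 and 4.13.

\begin{theorem}[Lam]\label{thm:main}
Let $r \in \{2,3\}$.
\begin{enumerate}
\item
For each $D \in \D^r_{k,n}$ there is a unique $F_D \in \C[\Gr(k,n)]_r$ such that $F_D(\tM(N)) = F_D(N)$ for all $N$.  These elements are a basis of $\C[\Gr(k,n)]_r$, the cyclic shift permutes them by rotating $D$, and
\begin{equation}\label{eq:main}
\Delta_{I_1} \cdots \Delta_{I_r} = \sum_{D \in \D^r_{k,n}} a(I_1,\ldots,I_r;D)\, F_D,
\end{equation}
where $a(I_1,\ldots,I_r;D)$ counts the labelings of $D$ with boundary $(I_1,\ldots,I_r)$.
\item
Let $\M$ be a positroid.  Each $F_D$ either vanishes on the positroid variety $\Pi_\M$ or is positive on the whole cell $(\Pi_\M)_{>0}$.  Those of the second kind are a basis of $\C[\Pi_\M]_r$.
\end{enumerate}
\end{theorem}

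In particular, the set of $D$ with $F_D(N) > 0$ depends only on the positroid of $N$.

\subsection{Symmetrizers and monomials}
With both sides evaluated on $N$, equation \eqref{eq:main} is a simple count.  To solve it for the $F_D(N)$ we need the functions $a(\,\cdot\,;D)$ to be linearly independent (Theorem \ref{thm:indep}).  For $r=3$ we show that a shortest linear dependence among them would be both fixed and annihilated by the symmetrizer of a product of two symmetric groups.

For part (2), take a graph $N$ parametrizing the cell.  If $F_D(N) \neq 0$, then some superposition in $N$ has web exactly $D$ (Lemma \ref{lem:realize}).  Its weight is a monomial that occurs in $F_D(N)$ and in no other immanant, and independence follows.

We quote two results, both of which are also assumed in \cite{Lam}.  One is the description of positroid cells by planar graphs (Theorem \ref{thm:cell}).  The other is the confluence of web reduction (Theorem \ref{thm:confluence}), which is needed to define $F_D(N)$.  Everything else is proved here.

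\subsection{Earlier proofs}
For $r=3$, the proof in \cite{Lam} uses Postnikov's theorem that graphs with the same boundary measurements are related by local moves, and checks the square move on a table of fifty webs.  Part (2) is then proved, separately for each $r$, by an induction on bridge decompositions with a case analysis at each bridge.  For $r=2$ there is another proof through the dual canonical basis \cite{Lam2}.

The closest work is that of Fraser, Lam, and Le \cite{FLL}, who treat all $r$.  They identify labeling counts with $SL_r$ tensor invariants by means of a sign-coherence lemma, and describe the duals of the graded pieces of $\C[\Pi_\M]$ in terms of weblike subgraphs.  The idea of comparing coefficients of monomials in the edge weights comes from their work.  To reach Theorem \ref{thm:main} along their route one also needs Kuperberg's theorem that non-elliptic webs are a basis of invariants \cite[Theorem 6.1]{Kup}.  Up to signs, Theorem \ref{thm:indep} is the independence half of that theorem, which also follows from the growth and minimal cut path algorithms of Khovanov and Kuperberg \cite{KK}.  The averaging argument of Section \ref{sec:indep} takes the place of both the sign lemma and the basis theorem.

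The ingredients of that argument are familiar.  Lemma \ref{lem:fork} is a form of Kuperberg's curvature estimate, and the symmetric group action on webs appears in \cite{PPR,Pyl}.  The symmetrizer is an analogue of Kuperberg's clasps, and it is used much as Jones-Wenzl projectors are used in \cite{GW}.  The statements of Section \ref{sec:webs} and the easy case $r=2$ of Theorem \ref{thm:indep} are in \cite{Lam}, and we include their short proofs.  For reductions performed on edge multiplicities, see also Douglas, Kenyon, and Shi \cite{DKS}.

\section{The dimer model and positroid varieties}\label{sec:dimer}

\subsection{Boundary measurements}
Fix $0 \leq k \leq n$.  Throughout, $N$ is a finite graph embedded in a disk, with each edge joining a black vertex to a white one.  Its boundary vertices are numbered $1,\ldots,n$ clockwise, and vertex $i$ lies on a single edge $e_i$, whose other end is interior.  We require
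$$
k = \#\{\text{white vertices, boundary ones included}\} - \#\{\text{interior black vertices}\}.
$$
Each edge $e$ has a weight $x_e$, which is a positive real number or an indeterminate.

A \defn{dimer configuration} is a set $\pi$ of edges covering every interior vertex exactly once.  Let $I(\pi)$ consist of the black boundary vertices that $\pi$ covers and the white ones that it misses.  Then $|I(\pi)| = k$.  Put
$$
\Delta_I(N) := \sum_{I(\pi) = I} \; \prod_{e \in \pi} x_e, \qquad \tM(N) := (\Delta_I(N))_{I \in \binom{[n]}{k}}.
$$
By convention $\Delta_I = 0$ when $|I| \neq k$, both on graphs and on the Grassmannian.

\subsection{Positroid cells}
Let $\Gr(k,n)_{\geq 0}$ be the set of points of $\Gr(k,n)$ that have nonnegative Pl\"ucker coordinates; functions will be evaluated on such coordinates.  A \defn{positroid} is a collection $\M = \{I \mid \Delta_I(X) \neq 0\}$ with $X \in \Gr(k,n)_{\geq 0}$.  The points $X \in \Gr(k,n)_{\geq 0}$ giving $\M$ form the \defn{cell} $(\Pi_\M)_{>0}$, and by \cite{KLS} its Zariski closure is the \defn{positroid variety} $\Pi_\M$.  For the uniform positroid $\binom{[n]}{k}$ this variety is $\Gr(k,n)$.  The degree $r$ part $\C[\Pi_\M]_r$ of the homogeneous coordinate ring is spanned by the products of $r$ Pl\"ucker coordinates.  The \defn{cyclic shift} $\chi$ of $\tGr(k,n)$ is given by $\Delta_I(\chi X) = \Delta_{I+1}(X)$, with indices modulo $n$.

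The following is due to Postnikov \cite{Pos}; for the translation to dimers see \cite{Tal,PSW,Spe}.

\begin{theorem}\label{thm:cell}
For every $N$ with positive weights, $\tM(N) \in \tGr(k,n)$.  For every positroid $\M$ there is a graph $N_\M$ such that, as its weights range over the positive reals, the points $\tM(N_\M)$ represent exactly the points of $(\Pi_\M)_{>0}$.
\end{theorem}

Consequently, for homogeneous $f \in \C[\Gr(k,n)]$,
\begin{equation}\label{eq:test}
f \text{ vanishes on } \Pi_\M \iff f(\tM(N_\M)) = 0 \text{ as a polynomial in the } x_e.
\end{equation}

\section{Webs and superimposed dimers}\label{sec:webs}

\subsection{Webs and reductions}
For $r=2$, a \defn{web} is a family of disjoint arcs and loops in the disk, with the arcs ending at boundary vertices.  For $r=3$, a \defn{web} is a directed graph embedded in the disk in which every interior vertex is a trivalent source or sink and every boundary vertex has degree at most one.  Vertexless loops are allowed, and so are arcs, that is, edges joining two boundary vertices.  In both cases some of the unused boundary vertices may be \defn{tagged}, and webs are taken up to isotopy.

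The \defn{type} $\lambda$ of a web has $\lambda_i = r$ if $i$ is tagged, and $\lambda_i = 0$ if $i$ is unused and untagged.  A used boundary vertex has $\lambda_i = 1$, except that $\lambda_i = 2$ when $r=3$ and $i$ is a sink.

The following \defn{reductions} apply to an interior face with nothing inside it.
\begin{enumerate}
\item[(L)] If the face is bounded by a loop, erase the loop and multiply by $r$.
\item[(B)] If it is a bigon, erase one side and multiply by $2$.
\item[(S)] If it is a square, take the sum of the two webs obtained by erasing a pair of opposite sides.
\end{enumerate}
In (B) and (S) the surviving sides are reversed and the resulting bivalent vertices are forgotten.  A web is \defn{non-elliptic} if no reduction applies.  Let $\D^r_{k,n}$ be the set of non-elliptic webs with $n$ boundary vertices and $\sum_i \lambda_i = rk$.  For $r=2$ these are the partial non-crossing pairings $(\tau,T)$ of \cite{Lam}, with $T$ the set of tags.

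\begin{theorem}[\cite{Kup2,Kup}; see also \cite{SW}]\label{thm:confluence}
Reducing a web $W$ for as long as possible gives a combination $\sum_D W_D\, D$ of non-elliptic webs that does not depend on the choices made.
\end{theorem}

Clearly $W_D \in \Z_{\geq 0}$.  For $r=2$ the theorem is obvious.  For $r=3$ the usual convention has $-2$ in (B); multiplying each web by $(-1)^{\#\text{interior sinks}}$ converts it to ours.

\subsection{Weblike subgraphs and immanants}
A \defn{weblike subgraph} $G$ of $N$ assigns a multiplicity $G(e) \in \Z_{\geq 0}$ to each edge, so that the multiplicities at every interior vertex sum to $r$.  Its weight is $\wt(G) := \prod_e x_e^{G(e)}$.  Distinct weblike subgraphs have distinct weights.

To obtain the web $W(G)$, keep only the edges with $0 < G(e) < r$.  If $r=3$, direct those of multiplicity $1$ from black to white, and those of multiplicity $2$ from white to black.  Then forget the interior vertices of degree $0$ or $2$.  Tag $i$ if it is black with $G(e_i) = r$, or white with $G(e_i) = 0$.  Thus $\lambda_i = G(e_i)$ for black $i$ and $\lambda_i = r - G(e_i)$ for white $i$.  Summing the multiplicities once at black ends and once at white ends gives $\sum_i \lambda_i = rk$.  For $D \in \D^r_{k,n}$ the \defn{immanant} is
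\begin{equation}\label{eq:def}
F_D(N) := \sum_G W(G)_D \; \wt(G).
\end{equation}

\begin{remark}
This agrees with the definitions of \cite{Lam}.  For $r=2$, the coefficient $W(G)_D$ supplies the factor $2^{\#{\rm cycles}}$.  For $r=3$, what is recorded there is the support of $G$ and the direction of each arc.  These determine $G$ except on components that are cycles.  A cycle has two alternating choices of multiplicities, and its weight in \cite{Lam} is the sum of the two monomials.
\end{remark}

\begin{lemma}\label{lem:realize}
If $W(G)_D \neq 0$, then $D = W(G')$ for some weblike subgraph $G'$ of the same graph $N$.
\end{lemma}
\begin{proof}
It is enough to realize each term of a single reduction.  The boundary of the face being reduced comes from an even cycle of $N$.  Add $+1$ and $-1$ alternately to the multiplicities along this cycle.  There are two ways to do so, and each gives a weblike subgraph with the same tags.

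Along a loop the multiplicities are $1,r-1,1,r-1,\ldots$, and one of the two ways turns them into $0,r,0,r,\ldots$, which erases the loop.  Along a side of a bigon or square they are $1,2,1,\ldots,1$.  They become either $0,3,0,\ldots,0$, which erases the side, or $2,1,2,\ldots,2$, which reverses it.  The sides have odd length, so these two outcomes alternate around the face.  We obtain the web in (B), or the two webs in (S).
\end{proof}

\subsection{Labelings and products of minors}
For $r=2$, a \defn{labeling} of a web is an orientation of its arcs and loops.  For $r=3$, it assigns one of $1,2,3$ to each edge and loop, with distinct labels on the three edges at each interior vertex.  The \defn{boundary} of a labeling is the following tuple $\bI = (I_1,\ldots,I_r)$ of subsets of $[n]$.  An unused vertex belongs to every $I_c$ if it is tagged, and to none otherwise.  For $r=2$, the tail of an arc belongs to $I_1$ only and its head to $I_2$ only.  For $r=3$, a boundary source on an edge labeled $c$ belongs to $I_c$ only, and a boundary sink on such an edge belongs to the other two sets only.

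Let $a(\bI;W)$ be the number of labelings of $W$ with boundary $\bI$.  Then
\begin{equation}\label{eq:invariance}
a(\bI;W) = \sum_D W_D \; a(\bI;D),
\end{equation}
because each reduction preserves the count.  Indeed, a loop has $r$ labelings.  A bigon has two labelings if its two outer edges have the same label, and none otherwise.  A square has two labelings if its four outer edges have the same label, one if they read $c,c,c',c'$ cyclically with $c \neq c'$, and none otherwise.

\begin{proposition}\label{prop:product}
For any tuple $\bI$ of subsets of $[n]$, we have
$$
\Delta_{I_1}(N) \cdots \Delta_{I_r}(N) = \sum_{D \in \D^r_{k,n}} a(\bI;D)\, F_D(N).
$$
\end{proposition}
\begin{proof}
Superimposing dimer configurations $\pi_1,\ldots,\pi_r$ gives a weblike subgraph $G$, whose weight is the product of theirs.  For $r=2$, direct the edges of $\pi_1$ from black to white and those of $\pi_2$ from white to black.  For $r=3$, label an edge of multiplicity $1$ by the index of the configuration containing it, and an edge of multiplicity $2$ by the index of the configuration missing it.  Each $\pi_c$ covers each interior vertex once precisely when these data continue unchanged through bivalent vertices and the labels at trivalent vertices are distinct.  So the tuples giving $G$ are in bijection with the labelings of $W(G)$, and the boundary of the labeling is $(I(\pi_1),\ldots,I(\pi_r))$.  The left side is therefore $\sum_G a(\bI;W(G))\,\wt(G)$.  Now apply \eqref{eq:invariance} and \eqref{eq:def}.
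\end{proof}

\section{Independence of the labeling counts}\label{sec:indep}

\begin{theorem}\label{thm:indep}
The functions $\bI \mapsto a(\bI;D)$, for $D \in \D^r_{k,n}$, are linearly independent.
\end{theorem}

The boundary of a labeling determines the type of the web, since $i$ lies in exactly $\lambda_i$ of the sets $I_c$.  We may therefore fix the type, discard the unused boundary vertices, and number the others $1,\ldots,m$.

Suppose $r=2$.  Among the labelings of $D$, the lexicographically first set $I_1$ is the set of smaller endpoints of the arcs.  This set determines $D$, by matching parentheses.  So the functions have distinct leading terms and are independent.

For the rest of the section $r=3$.  We write the type as a string $\sigma \in \{+,-\}^m$, with $+$ for a source, and the boundary of a labeling as the word $w \in \{1,2,3\}^m$ of labels at the boundary vertices.

\subsection{Forks}
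A web has a \defn{fork at $i$}, where $1 \leq i < m$, if $i$ and $i+1$ are adjacent to the same interior vertex.  This forces $\sigma_i = \sigma_{i+1}$.  The \defn{rainbow} is the web of type $+^p\,-^p$ consisting of $p$ nested arcs; it is empty if $p=0$.

\begin{lemma}\label{lem:fork}
A non-elliptic web of type $+^p\,-^q$ has a fork or is the rainbow.
\end{lemma}
\begin{proof}
Let $C$ be a component with $v \geq 1$ interior vertices and $b \geq 0$ boundary vertices, viewed as a plane graph without the boundary circle.  By Euler's formula it has $f = (v-b)/2+1$ bounded faces.  Suppose that these contain no other component.  Then each has at least six corners, since the web is bipartite and non-elliptic.  Of the $3v$ corners at interior vertices, the number $t$ in the unbounded face thus satisfies
\begin{equation}\label{eq:euler}
t \leq 3v - 6f = 3b-6.
\end{equation}
If some component missed the boundary, an innermost such component would violate \eqref{eq:euler} or be a loop to which (L) applies.  So every component meets the boundary, and \eqref{eq:euler} holds for every component that is not an arc.

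If all components are arcs, each joins a $+$ to a $-$ and we have the rainbow.  Otherwise choose a component $C$ that is not an arc, with boundary vertices $i_1 < \cdots < i_b$ and with $i_b - i_1$ as small as possible.  The boundary of its unbounded face consists of $b$ walks, from $i_j$ to $i_{j+1}$ with $j$ taken modulo $b$.  Each passes through at least one corner.  At least $b-2$ of the walks have $j<b$ and endpoints of equal sign.  These pass through an odd number of corners, since sources and sinks alternate.  If each of them had three or more, then $t \geq 3(b-2)+2$, contrary to \eqref{eq:euler}.  So for some $j<b$ the vertices $i_j$ and $i_{j+1}$ have a common neighbor.

By planarity, a component meeting the boundary strictly between $i_j$ and $i_{j+1}$ meets it only there.  All signs there are equal, so it cannot be an arc, and the choice of $C$ excludes anything else.  Hence $i_{j+1} = i_j+1$.
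\end{proof}

\subsection{Stacking}
Let $\Sk_\sigma$ be the complex vector space with basis the non-elliptic webs of type $\sigma$.  We identify any web of type $\sigma$ with its reduction in $\Sk_\sigma$.  By \eqref{eq:invariance}, each $a(w;\,\cdot\,)$ is a linear function on $\Sk_\sigma$.  We must show that
$$
K_\sigma := \{\xi \in \Sk_\sigma \mid a(w;\xi) = 0 \text{ for all } w\}
$$
is zero.

Draw webs below a horizontal line carrying the boundary vertices.  We will stack one of the following pieces on positions $i$ and $i+1$, extending the other edges straight up.  The directions of the new edges are forced by $\sigma$.
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,0) .. controls (0,0.9) and (1,0.9) .. (1,0);
\node at (0.5,-0.45) {$U_i$};
\begin{scope}[shift={(2.5,0)}]
\draw (0,0) -- (0,1.2);
\draw (1,0) -- (1,1.2);
\draw (0,0.6) -- (1,0.6);
\node at (0.5,-0.45) {$H_i$};
\end{scope}
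\node at (1.75,-1.1) {$\sigma_i \neq \sigma_{i+1}$};
\begin{scope}[shift={(6.5,0)}]
\draw (0,0) -- (0.5,0.5) -- (1,0);
\draw (0.5,0.5) -- (0.5,1.2);
\node at (0.5,-0.45) {$Y_i$};
\end{scope}
\begin{scope}[shift={(9,0)}]
\draw (0,0) -- (0.5,0.35) -- (1,0);
\draw (0.5,0.35) -- (0.5,0.85);
\draw (0,1.2) -- (0.5,0.85) -- (1,1.2);
\node at (0.5,-0.45) {$E_i$};
\end{scope}
\node at (8.25,-1.1) {$\sigma_i = \sigma_{i+1}$};
\end{tikzpicture}
\end{center}
The cap $U_i$ and the merge $Y_i$ shorten $\sigma$, and the rung $H_i$ exchanges $\sigma_i$ with $\sigma_{i+1}$.  The piece $E_i$, which is $Y_i$ followed by a split, preserves $\sigma$.

An interior face of a web is still an interior face after stacking.  So by Theorem \ref{thm:confluence}, stacking a piece $Q$ defines a linear map $Q: \Sk_\sigma \to \Sk_{\sigma'}$.  Sorting labelings by the word $w$ along the gluing line gives
$$
a(w';Q\xi) = \sum_w \#\{\text{labelings of $Q$ with $w'$ on top and $w$ below}\} \; a(w;\xi).
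$$
Therefore $Q(K_\sigma) \subset K_{\sigma'}$.

\begin{lemma}\label{lem:relations}
\
\begin{enumerate}
\item If $\sigma_i \neq \sigma_{i+1}$, then $H_iH_i$ is the identity plus a map that factors through $U_i$.
\item If $\sigma = +^p\,-^q$, then the maps $s_i := 1-E_i$, for $1 \leq i < m$ with $i \neq p$, define an action of $S_p \times S_q$ on $\Sk_\sigma$.  If $D$ has a fork at $i$, then $s_iD = -D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of $H_iH_i$ and $E_iE_{i+1}E_i$ contains a square, and (S) gives:
\begin{center}
\begin{tikzpicture}[thick,scale=0.62]
\draw (0,0) -- (0,3);
\draw (1,0) -- (1,3);
\draw (0,1) -- (1,1);
\draw (0,2) -- (1,2);
\node at (1.9,1.5) {$=$};
\draw (2.8,0) -- (2.8,3);
\draw (3.8,0) -- (3.8,3);
\node at (4.7,1.5) {$+$};
\draw (5.5,0) .. controls (5.5,1.5) and (6.5,1.5) .. (6.5,0);
\draw (5.5,3) .. controls (5.5,1.5) and (6.5,1.5) .. (6.5,3);
\begin{scope}[shift={(10.5,0)}]
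\draw (0,0) -- (0.5,0.4) -- (1,0);
\draw (0.5,0.4) -- (0.5,2.6);
\draw (0,3) -- (0.5,2.6) -- (1,3);
\draw (2,0) -- (1.5,1.2) -- (1.5,1.8) -- (2,3);
\draw (0.5,0.9) -- (1.5,1.2);
\draw (0.5,2.1) -- (1.5,1.8);
\node at (2.9,1.5) {$=$};
\end{scope}
\begin{scope}[shift={(14.1,0)}]
\draw (0,0) -- (0.5,0.8) -- (1,0);
\draw (0.5,0.8) -- (0.5,2.2);
\draw (0,3) -- (0.5,2.2) -- (1,3);
\draw (2,0) -- (2,3);
\node at (2.9,1.5) {$+$};
\end{scope}
\begin{scope}[shift={(17.6,0)}]
\draw (0,0) -- (1,1) -- (2,0);
\draw (1,0) -- (1,1);
\draw (0,3) -- (1,2) -- (2,3);
\draw (1,3) -- (1,2);
\end{scope}
\end{tikzpicture}
\end{center}
The first picture proves (1).  The second reads $E_iE_{i+1}E_i = E_i + Z_i$, where $Z_i$ is the pair of tripods, and its mirror image reads $E_{i+1}E_iE_{i+1} = E_{i+1} + Z_i$.  By (B) we have $E_i^2 = 2E_i$.  Hence $s_i^2 = 1$ and
$$
s_is_{i+1}s_i = 1 - E_i - E_{i+1} + E_iE_{i+1} + E_{i+1}E_i - Z_i = s_{i+1}s_is_{i+1}.
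$$
Also $s_i$ and $s_j$ commute when $|i-j| \geq 2$, so all the Coxeter relations hold.  Finally, stacking $E_i$ on a fork at $i$ creates a bigon, so $E_iD = 2D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:indep} for $r=3$}
We show that $K_\sigma = 0$ by induction on $m$.  The maps $U_i$ and $Y_i$ shorten $\sigma$, so they annihilate $K_\sigma$, and hence so does $E_i$.  By Lemma \ref{lem:relations}(1), $H_i$ is injective on $K_\sigma$.  Using the maps $H_i$ to sort the signs, we may assume that $\sigma = +^p\,-^q$.

Let $\xi \in K_\sigma$.  The constant word $11\cdots1$ is the boundary of exactly one labeling of the rainbow, and of no labeling of a web with a fork.  Since $a(11\cdots1;\xi) = 0$, Lemma \ref{lem:fork} shows that $\xi$ is a combination of webs with forks.  (This settles the case $m=0$.)

Let $P$ be the average of the elements of $S_p \times S_q$, acting as in Lemma \ref{lem:relations}(2).  If $D$ has a fork at $i$, then $PD = Ps_iD = -PD$, so $PD = 0$.  Thus $P\xi = 0$.  On the other hand, every $E_i$ annihilates $\xi$, so every $s_i$ fixes $\xi$ and $P\xi = \xi$.  Therefore $\xi = 0$. \qed

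\section{Immanants on positroid varieties}\label{sec:proof}
We now prove Theorem \ref{thm:main}.

\subsection{Immanants are polynomials in the minors}
By Theorem \ref{thm:indep}, the matrix $(a(\bI;D))$ has a left inverse $(\beta(D;\bI))$.  Define
$$
F_D := \sum_{\bI} \beta(D;\bI)\, \Delta_{I_1} \cdots \Delta_{I_r} \in \C[\Gr(k,n)]_r.
$$
Proposition \ref{prop:product} gives $F_D(\tM(N)) = F_D(N)$ for every $N$.  By \eqref{eq:test} for the uniform positroid, a homogeneous element of $\C[\Gr(k,n)]$ is determined by its values at the points $\tM(N)$.  This gives the uniqueness of $F_D$, and it turns Proposition \ref{prop:product} into \eqref{eq:main}.

Renumbering the boundary vertices of $N$ by $i \mapsto i-1$ replaces $\tM(N)$ by $\chi\tM(N)$.  It replaces $F_D(N)$ by $F_{D'}(N)$, where $D'$ is $D$ rotated by $i \mapsto i+1$.  So $F_D \circ \chi = F_{D'}$.

\subsection{Restriction to a positroid variety}
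Fix $\M$ and let $N = N_\M$.  The polynomial $F_D(N)$ has nonnegative coefficients.  If it is zero, then $F_D$ vanishes on $\Pi_\M$ by \eqref{eq:test}.  If not, then $F_D$ is positive on $(\Pi_\M)_{>0}$ by Theorem \ref{thm:cell}.  Let $\D(\M)$ be the set of $D$ of the second kind.  By \eqref{eq:main}, the $F_D$ with $D \in \D(\M)$ span $\C[\Pi_\M]_r$.

For each $D \in \D(\M)$, Lemma \ref{lem:realize} provides a weblike subgraph $G_D$ of $N$ with $W(G_D) = D$.  No other weblike subgraph has the same weight, and $D$ is already reduced.  So by \eqref{eq:def}, the coefficient of $\wt(G_D)$ in $F_{D'}(N)$ is $1$ if $D' = D$ and $0$ otherwise.  The polynomials $F_D(N)$ with $D \in \D(\M)$ are therefore linearly independent, and by \eqref{eq:test} so are the $F_D$ on $\Pi_\M$.  This proves part (2).

\subsection{The whole Grassmannian}
By part (2) for the uniform positroid, the nonzero $F_D$ are a basis of $\C[\Gr(k,n)]_r$.  It remains to see that no $F_D$ is zero, and for this we make $D$ itself into a graph $N$ with a weblike subgraph $G$.

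If $r=2$, color the used boundary vertices black, put a white vertex on each arc, and give all edges multiplicity $1$.  If $r=3$, color all sources black and all sinks white, subdivide each arc into three edges of multiplicities $1,2,1$, and give the other edges multiplicity $1$.  In both cases, color an unused boundary vertex black if it is tagged and white if not, and join it to a new interior leaf by an edge of multiplicity $r$.  Then $W(G) = D$, and $N$ has the required value of $k$ because $\sum_i \lambda_i = rk$.  Hence $F_D(\tM(N)) \geq \wt(G) > 0$ for positive weights.  This completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{Lam2}

\bibitem[DKS]{DKS} D.~C. Douglas, R.~Kenyon, and H.~Shi, Dimers, webs, and local systems, arXiv:2205.05139.

\bibitem[FLL]{FLL} C.~Fraser, T.~Lam, and I.~Le, From dimers to webs, Trans. Amer. Math. Soc. 371 (2019), 6087--6124.

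\bibitem[GW]{GW} F.~Goodman and H.~Wenzl, Ideals in the Temperley-Lieb category, appendix to M.~Freedman, A magnetic model with a possible Chern-Simons phase, Comm. Math. Phys. 234 (2003), 129--183.

\bibitem[KK]{KK} M.~Khovanov and G.~Kuperberg, Web bases for $\mathfrak{sl}(3)$ are not dual canonical, Pacific J. Math. 188 (1999), 129--153.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam, and D.~Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013), 1710--1752.

\bibitem[Ku1]{Kup2} G.~Kuperberg, The quantum $G_2$ link invariant, Internat. J. Math. 5 (1994), 61--85.

\bibitem[Ku2]{Kup} G.~Kuperberg, Spiders for rank 2 Lie algebras, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem[La1]{Lam} T.~Lam, Dimers, webs, and positroids, J. Lond. Math. Soc. 92 (2015), 633--656.  Numbering refers to arXiv:1404.3317.

\bibitem[La2]{Lam2} T.~Lam, Cyclic Demazure modules and positroid varieties, arXiv:1809.04965.

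\bibitem[PPR]{PPR} T.~K. Petersen, P.~Pylyavskyy, and B.~Rhoades, Promotion and cyclic sieving via webs, J. Algebraic Combin. 30 (2009), 19--41.

\bibitem[Pos]{Pos} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[PSW]{PSW} A.~Postnikov, D.~Speyer, and L.~Williams, Matching polytopes, toric geometry, and the totally non-negative Grassmannian, J. Algebraic Combin. 30 (2009), 173--191.

\bibitem[Pyl]{Pyl} P.~Pylyavskyy, $A_2$-web immanants, Discrete Math. 310 (2010), 2183--2197.

\bibitem[RS]{RS} B.~Rhoades and M.~Skandera, Temperley-Lieb immanants, Ann. Comb. 9 (2005), 451--494.

\bibitem[SW]{SW} A.~Sikora and B.~Westbury, Confluence theory for graphs, Algebr. Geom. Topol. 7 (2007), 439--478.

\bibitem[Spe]{Spe} D.~Speyer, Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian, Electron. J. Combin. 23 (2016), Paper 2.24.

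\bibitem[Tal]{Tal} K.~Talaska, A formula for Pl\"ucker coordinates associated with a planar network, Int. Math. Res. Not. (2008), Art. ID rnn081.

\end{thebibliography}

\end{document}
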